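\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}

\title{\LARGE\bf A Short Proof for Cartograms with Optimal Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cartogram represents the vertices of a weighted planar graph by rectilinear
polygons, so that weights become areas and edges become side-contacts. Alam,
Biedl, Felsner, Kaufmann, Kobourov and Ueckerdt proved that 8-sided polygons are
always sufficient and sometimes necessary for inner triangulated planar graphs
with a simple outer-face. Their proof builds an unweighted layout from a Schnyder
realizer in several phases, and then deforms it using the theory of
area-universal rectangular layouts. We give a short, self-contained proof that
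needs neither the preliminary layout nor the deformation. Each vertex receives at
most three rectangles, whose dimensions are fixed by maximizing one product. The
rectangles are then stacked along a canonical order, and the result is the
cartogram. We also include a short proof of the lower bound, valid even if holes
are allowed.
\end{abstract}

\section{Introduction}

Contact representations depict a planar graph by shapes that touch exactly when
the corresponding vertices are adjacent. If the shapes are rectilinear polygons,
the representation is a {\em rectilinear dual}. If, in addition, each polygon has
a prescribed area, it is a {\em cartogram}. Both arise in map making and in
floor-planning, where one wants polygons with few sides that fill a rectangle
without holes.

The number of sides needed in the worst case is eight, by a theorem of Alam
{\em et al.}~\cite{ABFKKU}. In this paper we look for the most direct route to
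that theorem.

\subsection{Related Work}

For unweighted graphs, the tight bound of eight sides is due to Yeap and
Sarrafzadeh~\cite{YS}. Simpler constructions were given by He~\cite{He} and by
Liao {\em et al.}~\cite{LLY}. For weighted graphs, upper bounds of 40~\cite{BMS},
34~\cite{KN}, 12~\cite{BR} and 10~\cite{ten} preceded the bound of~8.

The proof in~\cite{ABFKKU} has two parts. The first extends the graph to a
maximal planar graph and uses a Schnyder realizer to represent it by touching
\textbf{T}'s, following de Fraysseix {\em et al.}~\cite{FOR}. It fattens the
\textbf{T}'s, assigns the holes to polygons, cuts every polygon into four
rectangles, and checks that the resulting layout is ``one-sided''. The second part
is the theorem of Eppstein {\em et al.}~\cite{EMSV} that one-sided layouts can be
deformed to arbitrary areas without changing their contacts.

That theorem rests on the fact that every rectangular layout can be given
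arbitrary areas if its contacts may change. This was shown by Wimer
{\em et al.}~\cite{WKC}, again in~\cite{EMSV}, and by Felsner~\cite{F} with the
air-pressure method. The shortest proof we know is that of Abrams and
Kenyon~\cite{AK}. They pass from a layout to its planar electrical
network~\cite{BSST}, maximize a weighted product of potential differences, and
recover a layout from the maximizer and its conjugate function on the dual
network. Using this proof in~\cite{ABFKKU} shortens the second part. It leaves
the whole first part in place, as well as the argument that one-sidedness
preserves contacts.

\subsection{Our Results}

We prove the theorem of~\cite{ABFKKU} in full, for every enclosing rectangle of
the right area. Our observation is that a canonical order already lists all the
rectangles that are needed: one for each vertex and each edge of its successive
contours. Every step of the order replaces some consecutive rectangles by three new
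ones. The only obstacle to stacking them is that the old and the new rectangles
must have the same total width, which is one equation per step. These equations
say exactly that a certain product is stationary.

The proof therefore uses no Schnyder realizers, \textbf{T}-contacts, fattening,
hole removal, one-sided layouts or dual networks. Planarity enters the upper bound
only through the existence of the canonical order.

The ingredients we retain are due to others. Canonical orders were introduced by
de Fraysseix, Pach and Pollack~\cite{FPP}. The product is that of Abrams and
Kenyon, and Lemma~\ref{lem:levels} is a special case of~\cite[Theorem~2]{AK}. Our
polygons have the same general shape as those in~\cite{ABFKKU}. The lower bound
follows the known idea of charging separating triangles to reflex
corners~\cite{YS,ABFKKU}. Our contribution is the direct construction that joins
the order to the product. We prove all of these ingredients below.

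\section{Preliminaries}

All graphs are simple. A {\em near-triangulation} is a plane graph whose
outer-face is bounded by a simple cycle and whose inner faces are triangles. A
{\em rectilinear dual} of $G=(V,E)$ is a family of interior-disjoint simple
rectilinear polygons $P(v)$, $v\in V$, such that $P(u)$ and $P(v)$ share a
boundary segment of positive length if and only if $uv\in E$. Given weights
$w:V\to\mathbb{R}^+$, it is a {\em cartogram} if every $P(v)$ has area $w(v)$.

\subsection{Canonical Orders}

\begin{lemma}[\cite{FPP}]\label{lem:order}
Let $G$ be a near-triangulation with $n$ vertices and an outer edge $v_1v_2$.
There are an order $v_1,v_2,\dots,v_n$ of the vertices and paths
$C_2=v_1v_2,\ C_3,\dots,C_n$ from $v_1$ to $v_2$ such that for $3\le k\le n$:
\begin{itemize}
\item the neighbors of $v_k$ among $v_1,\dots,v_{k-1}$ are the vertices of a
subpath $\ell_k\cdots r_k$ of $C_{k-1}$, with $\ell_k\ne r_k$;
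\item $C_k$ is obtained from $C_{k-1}$ by replacing this subpath with
$\ell_k\,v_k\,r_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We show by induction on $n$ that this can be done with $C_n=u_1\cdots u_m$ equal
to the outer cycle minus the edge $v_1v_2$. Among the edges $u_iu_j$ of $G$ with
$j\ge i+2$, such as $u_1u_m$, choose one with $j-i$ smallest. Set $v_n=u_{i+1}$.
By planarity $v_n$ has no neighbor $u_s$ with $s<i$ or $s>j$, and by minimality it
has none with $i+2<s\le j$.

The inner faces at $v_n$ are triangles, so its neighbors form a path from $u_i$ to
$u_{i+2}$, and this path has no other vertex on $C_n$. Substituting it for
$u_i\,v_n\,u_{i+2}$ in $C_n$ gives a path $C_{n-1}$. If $C_{n-1}$ is the edge
$v_1v_2$, then $G$ is a triangle and we are done. Otherwise $G-v_n$ is a
near-triangulation with outer cycle $C_{n-1}+v_1v_2$, and induction applies.
\end{proof}

We call the paths $C_k$ {\em contours} and read them from $v_1$ on the left to
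$v_2$ on the right.

\section{Cartograms with 8-Sided Polygons}

Fix a near-triangulation $G$, weights $w$, and numbers $W,H>0$ with
$WH=\sum_v w(v)$. We first determine the dimensions of the rectangles, then stack
them, and finally read off the contacts. The lower bound follows at the end of the
section.

\subsection{Choosing the Rectangles}

Apply Lemma~\ref{lem:order}, and regard each contour as an alternating list of
vertices and edges. A {\em cell} is a vertex or an edge that occurs on some
contour. Step~2 inserts the three cells of $C_2$. For $k\ge3$, step~$k$ removes
the cells strictly between $\ell_k$ and $r_k$, of which there is at least one, and
inserts the three cells
\[
\ell_kv_k,\qquad v_k,\qquad v_kr_k
\]
in their place; see Figure~\ref{fig:step}(a). Let $b(c)$ be the step that inserts
the cell $c$, and let $d(c)$ be the step that removes it. If $c$ is never removed,
set $d(c)=n+1$. Then $2\le b(c)<d(c)\le n+1$.

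Every vertex {\em owns} itself, and an edge cell is owned by its later endpoint.
Thus $v_1$ owns one cell, $v_2$ owns two, and for $k\ge 3$ the vertex $v_k$ owns
the three cells inserted in step~$k$. Divide the weight of each vertex equally
among its cells, and let $a(c)>0$ be the share of $c$.

The rectangle of $c$ will have area $a(c)$ and extend from level $y_{b(c)}$ up to
level $y_{d(c)}$, where $y_2=0$ and $y_{n+1}=H$. It remains to choose the other
levels.

\begin{lemma}\label{lem:levels}
There are levels $y_3,\dots,y_n$ such that all heights
$h(c)=y_{d(c)}-y_{b(c)}$ are positive and
\begin{equation}\label{eq:fit}
\sum_{c:\ d(c)=k}\frac{a(c)}{h(c)}\;=\;\sum_{c:\ b(c)=k}\frac{a(c)}{h(c)}
\qquad\text{for } 3\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the compact set of all $(y_3,\dots,y_n)\in[0,H]^{n-2}$ with
$h(c)\ge0$ for every cell $c$. Choose a point of $K$ that maximizes the continuous
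function
\[
F=\prod_c h(c)^{a(c)}.
\]
Since $F>0$ whenever $0<y_3<\dots<y_n<H$, all heights are positive at this point.
Each step $k\ge3$ removes a cell and inserts a cell, so $0<y_k<H$. Hence the point
is interior to $K$, and $\partial(\log F)/\partial y_k=0$ there. This is
equation~(\ref{eq:fit}).
\end{proof}

The levels need not increase with $k$, and we never assume that they do.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\coordinate (l) at (0,1.5);
\coordinate (u) at (1.8,1.0);
\coordinate (r) at (3.6,1.5);
\coordinate (v) at (1.8,3.1);
\draw (-0.8,1.1)--(l) (r)--(4.4,1.1) (u)--(v);
\draw[dashed] (l)--(u)--(r);
\draw[very thick] (l)--(v)--(r);
\foreach \p in {l,u,r,v} \fill (\p) circle (2.5pt);
\node[above left] at (l) {$\ell_k$};
\node[below] at (u) {$u$};
\node[above right] at (r) {$r_k$};
\node[above] at (v) {$v_k$};
\node at (1.8,-0.5) {(a)};
\begin{scope}[xshift=6.5cm]
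\draw (0,0) rectangle (0.8,4);       \node at (0.4,2.2) {$\ell_k$};
\draw (0.8,0.5) rectangle (2.4,1.7); \node at (1.6,1.1) {$\ell_ku$};
\draw (2.4,0.5) rectangle (3.4,1.7); \node at (2.9,1.1) {$u$};
\draw (3.4,0.9) rectangle (5.4,1.7); \node at (4.4,1.3) {$ur_k$};
\draw (5.4,0.9) rectangle (6.2,3.7); \node at (5.8,2.4) {$r_k$};
\draw[very thick,fill=black!12] (0.8,1.7)--(5.4,1.7)--(5.4,2.4)--(3.8,2.4)
  --(3.8,3.5)--(2.1,3.5)--(2.1,2.8)--(0.8,2.8)--cycle;
\draw[dotted] (2.1,1.7)--(2.1,2.8) (3.8,1.7)--(3.8,2.4) (6.2,1.7)--(6.7,1.7);
\node at (1.45,2.25) {$\ell_kv_k$};
\node at (2.95,2.6) {$v_k$};
\node at (4.6,2.05) {$v_kr_k$};
\node[right] at (6.7,1.7) {$y_k$};
\node at (3.1,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{\small\sf Step $k$ (a) on the contour and (b) in the layout. The shaded
polygon is $P(v_k)$.}
\label{fig:step}
\end{figure}

\subsection{Stacking the Rectangles}

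Give each cell $c$ a rectangle $R(c)$ with vertical range $[y_{b(c)},y_{d(c)}]$
and width $a(c)/h(c)$. Let $P(v)$ be the union of the rectangles of the cells
owned by $v$.

\begin{lemma}\label{lem:stack}
The rectangles can be placed so that they tile $[0,W]\times[0,H]$ and each $P(v)$
is a simple polygon with area $w(v)$ and at most eight sides.
\end{lemma}

\begin{proof}
We place $R(c)$ in step $b(c)$ and maintain the following invariant after
step~$k$.
\begin{quote}
The $x$-ranges of the rectangles of the cells of $C_k$ are consecutive intervals,
in the order of $C_k$. The rectangles placed so far tile the region between the
$x$-axis and the top sides of these rectangles.
\end{quote}
In step~2, put the three rectangles of $C_2$ side by side on the $x$-axis,
starting at the origin. For $k\ge3$, the cells removed in step~$k$ are consecutive
on $C_{k-1}$, and their rectangles all end at level $y_k$. So their top sides form
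one horizontal segment $s_k$. By~(\ref{eq:fit}), the length of $s_k$ equals the
total width of the three new rectangles. Put these on $s_k$, side by side and in
order, as in Figure~\ref{fig:step}(b). This restores the invariant.

The rectangles of the cells of $C_n$ all end at level $H$. Hence we have tiled a
rectangle of height $H$ and area $\sum_v w(v)$, so its width is $W$.

Each $P(v)$ has area $w(v)$ and consists of at most three rectangles standing side
by side on a common base. It is therefore a simple polygon. Its sides are the
base, a left side, a right side, at most three top sides, and at most two vertical
sides between them.
\end{proof}

\subsection{Verifying the Contacts}

\begin{lemma}\label{lem:contacts}
The polygons $P(v)$ form a rectilinear dual of $G$.
\end{lemma}

\begin{proof}
{\em Vertical contacts.} Let $u\ne v_2$ be a vertex, and let $e_1,\dots,e_m$ be
the successive edges that lie immediately to the right of $u$ on the contours. The
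edge $e_1$ is inserted together with $u$. If $e_i$ is removed while $u$ stays, then
$e_{i+1}$ is inserted in the same step. The edge $e_m$ is removed together with
$u$, or both remain to the end. That is,
\[
b(e_1)=b(u),\qquad b(e_{i+1})=d(e_i)\quad(1\le i<m),\qquad d(e_m)=d(u).
\]
By the invariant, the left side of every $R(e_i)$ has the same $x$-coordinate as
the right side of $R(u)$. So the left sides of $R(e_1),\dots,R(e_m)$ partition the
right side of $R(u)$. The symmetric statement holds to the left of every
$u\ne v_1$, and every edge cell occurs in these lists for both of its endpoints.
The left side of $R(v_1)$ and the right side of $R(v_2)$ lie on the boundary of
the tiling. Hence two rectangles share a vertical segment exactly when one belongs
to an edge cell and the other to an endpoint of that edge. Such an edge is owned
by one of its endpoints. So the vertical contacts between distinct polygons
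represent exactly the edges of $G$ that are cells.

{\em Horizontal contacts.} If $d(c)=n+1$, the top of $R(c)$ is on the boundary of
the tiling. Otherwise it lies on the base $s_k$ of $P(v_k)$, where $k=d(c)$. In
this case $c$ is a vertex or an edge of the subpath $\ell_k\cdots r_k$ of
$C_{k-1}$, so its owner is a neighbor of $v_k$. Thus every horizontal contact
between distinct polygons represents an edge of $G$.

Finally, consider an edge $v_jv_k$ with $j<k$ that is not a cell. Then $k\ge3$,
and $v_j$ lies strictly between $\ell_k$ and $r_k$ on $C_{k-1}$. So $d(v_j)=k$,
and the top of $R(v_j)$ lies on the base of $P(v_k)$.
\end{proof}

This completes the proof of the upper bound.

\subsection{Area-Universality}

The construction also recovers the area-universality proved in~\cite{ABFKKU}. The
cells and the numbers $b(c)$, $d(c)$ do not depend on $w$. By the last proof, they
determine the sequence of polygons met along each side of each polygon. They also
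determine its sequence of convex and reflex corners: a rectangle $R(e_1)$ beside
$R(u)$ is as tall as $R(u)$ if $m=1$, and shorter otherwise. Hence one
combinatorial layout serves for all weights.

\subsection{Necessity of 8-Sided Polygons}

Let $O$ be the graph of the octahedron. For each of its eight triangles $t$, add a
vertex $z_t$ adjacent to the three vertices of $t$. The result is a maximal planar
graph $O^+$ with 14 vertices.

\begin{lemma}\label{lem:lower}
Every rectilinear dual of $O^+$, with or without holes, contains a polygon with at
least eight sides.
\end{lemma}

\begin{proof}
A simple rectilinear polygon with $\rho$ reflex corners has $\rho+4$ convex
corners, and so has $2\rho+4$ sides. It thus suffices to find seven reflex corners
on the six polygons of $O$. Let $U$ be the union of these six polygons.

For each edge $uv$ of $O$, mark a point on a common segment of $P(u)$ and $P(v)$
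that is a corner of neither. Join an interior point of each $P(u)$ to its four
marked points by internally disjoint curves through the interior of $P(u)$. This
gives a plane drawing of $O$ in the interior of $U$, and all its faces are
triangles. The polygon $P(u)$ meets only the four faces at $u$. The marked points
cut its boundary into four open arcs, one in each of these faces. The polygon
$P(z_t)$ avoids the drawing and touches the polygons of all three vertices of $t$,
so it lies in a face bounded by $t$. Seven of these eight faces are bounded, and we
find a reflex corner in each of them.

Let $f$ be a bounded face containing $P(z_t)$, and let $q$ be an interior point of
$P(z_t)$. Follow the four axis-parallel rays from $q$ until they first meet $U$.
They stop within $f$, on the polygons of the three vertices of $t$. So two of them
stop on the same polygon $P(u)$, say at $p$ and $p'$. The segments $qp$ and $qp'$,
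together with the boundary arc of $P(u)$ from $p$ to $p'$ in $f$, bound a simple
rectilinear polygon $Z\subset f$. The interior of $P(u)$ is connected, avoids the
boundary of $Z$, and contains a point of the drawing. Hence it lies outside $Z$.
Now $Z$ has at least four convex corners, so it has one other than $q$, $p$ and
$p'$. This corner lies on the arc, and is therefore a reflex corner of $P(u)$
in~$f$.
\end{proof}

Lemmas~\ref{lem:stack}, \ref{lem:contacts} and~\ref{lem:lower} together give the
theorem.

\begin{theorem}[Alam {\em et al.}~\cite{ABFKKU}]
Let $G$ be an inner triangulated planar graph with a simple outer-face and
positive vertex weights. Every rectangle whose area is the total weight can be
tiled by a cartogram of $G$ in which each polygon has at most eight sides. For
some such graphs, every cartogram has a polygon with at least eight sides.
\end{theorem}

\section{Conclusion and Open Problems}

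We obtained cartograms of optimal complexity from a canonical order and one
maximization. Given the order and the levels, the stacking takes a linear number
of arithmetic operations. The levels maximize the concave function $\log F$ in
$n-2$ variables, and we have no closed form for them. So our proof does not answer
the question in~\cite{ABFKKU} of whether exact 8-sided cartograms can be computed
by a combinatorial linear-time algorithm.

The construction works for every canonical order, and for every division of a
weight into positive shares among the cells of its vertex. It would be interesting
to know for which graphs this freedom allows equations~(\ref{eq:fit}) to be solved
explicitly.

\end{document}
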